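\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Correlation lengths of random ferromagnets]{Typical and average correlation lengths of random ferromagnets differ in dimensions two and three}
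\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a ferromagnet with random couplings, the spin correlation in a typical sample may decay faster than its average over samples. The analogy with directed polymers predicts that this happens for arbitrarily weak disorder in dimensions two and three, dimension three being \emph{marginal}. We prove the prediction for the Ising model with non-degenerate IID couplings bounded away from zero and infinity: at every temperature at which the average correlation length is finite, the typical one is strictly smaller. The result extends to random-cluster models with $q\ge1$ under an exponential decay hypothesis. In the plane it holds in every direction, and it implies that quenched and annealed surface tensions differ whenever the latter is positive. The proof adapts the change of measure that Giacomin, Lacoin and Toninelli devised for marginal pinning models. It needs neither a renewal structure nor Ornstein--Zernike asymptotics.
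\end{abstract}

\maketitle

\section{Introduction}

\subsection{Decay of correlations in a random ferromagnet}

Consider the Ising model on $\Z^d$ at inverse temperature $\beta$, with Hamiltonian
\[
-\sum_{e=\{x,y\}}J_e\,\sigma_x\sigma_y .
\]
The sum runs over nearest-neighbor edges. The couplings $J_e$ are IID, not almost surely constant, and take values in a compact subset of $(0,\infty)$. We write $\bbE$ for the average over the couplings and $\langle\cdot\rangle$ for the infinite-volume state with free boundary conditions.

The correlation $\langle\sigma_0\sigma_x\rangle$ is a random variable, and two lengths are attached to it:
\begin{equation}\label{eq:xi}
\frac1\xi:=\liminf_{|x|\to\infty}\frac{-\log\langle\sigma_0\sigma_x\rangle}{|x|},
\qquad
\frac1{\xi_a}:=\liminf_{|x|\to\infty}\frac{-\log\bbE\langle\sigma_0\sigma_x\rangle}{|x|}.
\end{equation}
The first is almost surely constant and is called the \emph{typical}, or quenched, correlation length. The second is the \emph{average}, or annealed, one. Jensen's inequality gives $\xi\le\xi_a$. If the inequality is strict, then in the directions of slowest decay the averaged correlation is produced by exponentially rare samples.

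For $d=1$ the correlation is a product of independent factors, and $\xi<\xi_a$ \cite{DH}. For $d\ge2$ it is carried by many paths, whose contributions may average out. The physical picture \cite{HH,Kardar} is that these paths behave like a directed polymer with $d-1$ transverse dimensions. One then expects $\xi<\xi_a$ for every amount of disorder if $d\le3$, and $\xi=\xi_a$ for weak disorder if $d\ge4$. Dimension three is the borderline, because two planar random walks meet only a logarithmic number of times.

\subsection{Reduction to the random-cluster model}

The correlation $\langle\sigma_0\sigma_x\rangle$ is the probability that $0$ and $x$ are connected in the random-cluster model with $q=2$ and edge weights $p_e=1-e^{-2\beta J_e}$. The question thus concerns a long cluster in a subcritical random medium, and it makes sense for every $q\ge1$. We work in this generality, which includes the Potts models and percolation in a random environment. In the plane, duality turns the long cluster into an interface of the low-temperature phase.

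\subsection{Disorder relevance for polymers and ferromagnets: earlier work}

For directed polymers, quenched and annealed free energies differ at all temperatures in dimension $1+1$ by Comets and Vargas \cite{CV}, and in dimension $1+2$ by Lacoin \cite{Lac10}. For random walks in a random potential, Zygouras \cite{Zyg13} proved strict inequality of Lyapunov norms for $d=2,3$, while equality for $d\ge4$ at weak disorder is the subject of \cite{Flury,Zyg09}. Yilmaz and Zeitouni \cite{YZ} obtained a strict inequality for a class of random walks in random environment, and Lacoin \cite{Lac14} for self-avoiding walks on planar percolation clusters.

In all these models the weight of a path depends only on the disorder along the path, so its average can be computed or factorized. For $q>1$, the probability of a cluster is instead a ratio of partition functions that involves every coupling. The Ornstein--Zernike theory of Campanino, Ioffe and Velenik \cite{CIV} compares a long cluster with a random walk, but it is formulated for homogeneous weights. It rests on mixing bounds that cannot hold uniformly over the environment in the Griffiths phase, where rare regions are locally ordered.

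For random ferromagnets, Wouts \cite{Wouts} studied quenched and annealed surface tensions and their low-temperature behavior. We know of no earlier proof that $\xi<\xi_a$ at weak disorder for an Ising model in dimension $d\ge2$.

\subsection{Relevance up to the marginal dimension}

We prove that $\xi<\xi_a$ for $d=2,3$ whenever $\xi_a<\infty$. The mechanism comes from the work of Giacomin, Lacoin and Toninelli \cite{GLT} on pinning models. At marginality, a uniform shift of the disorder gains too little. They changed its law instead by a kernel proportional to the two-point function of the contact set. The gain is then governed by the sum of the squares of that function, which diverges logarithmically, and a coarse graining carries the gain to large volumes.

Here the two-point function is the probability that the long cluster visits a site, given that it visits another one $t$ layers earlier. For $d=3$ it should be of order $1/t$ on a disc of area $t$, so its squares add up to $\sum_t1/t$. Three changes are needed to exploit this.

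First, no explicit kernel is available. Our new measure is the law of the disorder seen from a point of the cluster. Monotonicity shows that it raises the mean of each coupling in proportion to the two-point function.

Second, we measure the gain by relative entropy rather than by a fractional moment. Under the assumption that the two decay rates agree, this entropy is bounded below by the sum of squares.

Third, we control the transverse fluctuations only up to a logarithm, which leaves the slower series $\sum_t1/(t\log t)$. We compensate with a feedback: the entropy found at one scale helps to locate the cluster at the next, and so increases the sum of squares. The entropy ends up larger than any path in a typical sample can produce.

Several other ideas are borrowed. Viewing the disorder from the polymer is the size-biasing of \cite{Birkner}, which is central in \cite{JL}. The link between the free energy gap and the overlap goes back to \cite{CH,CSY}. The comparison of influences with the number of edges that must be opened follows \cite{GP}. The skeletons are those of \cite{CIV}, and directions of curvature were used in this way in \cite{NP}.

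Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:proof} proves the main theorem, assuming a geometric estimate that is established in Section~\ref{sec:shape}. Two standard lemmas are in the appendix.

\section{The random-cluster model with random weights}\label{sec:model}

Fix $q\ge1$. Let $(p_e)$ be IID under $\bbP$, not almost surely constant, with values in $[p_-,p_+]\subset(0,1)$. For a finite $V\subset\Z^d$, the free measure $\phi^0_V$ gives to a configuration $\omega$ on the edges inside $V$ a weight proportional to
\[
q^{k(\omega)}\prod_ep_e^{\omega_e}(1-p_e)^{1-\omega_e},
\]
where $k(\omega)$ is the number of clusters. Edges outside $V$ are declared closed. In the wired measure $\phi^1_V$, all clusters that meet the inner boundary $\partial V$ count as one. We put $\Lambda_r(y):=y+[-r,r]^d$ and $\Lambda_r:=\Lambda_r(0)$.

We use the following facts \cite[Ch.~3]{Grimmett}.
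\begin{itemize}
\item[(F1)] The measures are positively associated and increasing in each $p_e$, and $\phi^0_V$ is increasing in $V$.
\item[(F2)] Under any of these measures, given the edges outside a set $D$, the configuration in $D$ is stochastically dominated by $\phi^1_D$.
\item[(F3)] Given all other edges, $e$ is open with probability in $[p_-/q,p_+]$. Changing one weight $p_e$ changes the probability of any event by a bounded factor.
\end{itemize}

\subsection{Quenched and annealed masses}

Let $G(x,y):=\lim_{V\uparrow\Z^d}\phi^0_V(x\lra y)$. By (F1) and (F3), $-\log G$ satisfies the triangle inequality and is at most $C|x-y|$. The same holds for $-\log\bbE G$, by Harris' inequality for $\bbP$. Subadditivity therefore gives two seminorms on $\R^d$,
\[
m(v):=-\lim_{n}\frac1n\bbE\log G(0,\lfloor nv\rfloor),\qquad
m_a(v):=-\lim_{n}\frac1n\log\bbE G(0,\lfloor nv\rfloor),
\]
with $m\ge m_a$ and
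\begin{equation}\label{eq:fekete}
\bbE G(0,y)\le e^{-m_a(y)}\qquad\text{for all }y\in\Z^d.
\end{equation}
By Kingman's theorem, $-\log G(0,x)=m(x)+o(|x|)$ almost surely. Thus $1/\xi$ and $1/\xi_a$ in \eqref{eq:xi} are the minima of $m$ and $m_a$ on the unit sphere. We take this as their definition for all $q$.

Our hypothesis is that, for some $c,C>0$ and all $r$,
\begin{equation}\label{eq:H}
\bbE\,\phi^1_{\Lambda_r}(0\lra\partial\Lambda_r)\le Ce^{-cr}.
\end{equation}
It implies that $m_a$ is a norm.

\begin{remark}\label{rem:H}
For $q=1$ and $q=2$, condition \eqref{eq:H} is equivalent to $\xi_a<\infty$. For $q=1$ use a union bound. For $q=2$, the magnetization is concave in the boundary field \cite{GHS}, which gives
\[
\phi^1_{\Lambda_r}(0\lra\partial\Lambda_r)\le C\sum_{y\in\partial\Lambda_{r-1}}G(0,y).
\]
For every $q\ge1$, \eqref{eq:H} holds if $p_+$ is below the critical point of the homogeneous model \cite{DRT}. We do not assume this, so the Griffiths phase is allowed.
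\end{remark}

\subsection{Relevance of disorder}

Call $v\ne0$ a \emph{direction of curvature} if there are $\theta\in\R^d$ and $c>0$ such that $\theta\cdot v=m_a(v)$ and
\begin{equation}\label{eq:curv}
m_a(y)-\theta\cdot y\ge c\,\operatorname{dist}(y,\R v)^2/|y|\qquad\text{for all }y\ne0.
\end{equation}
Every minimizer $v$ of $m_a$ on the unit sphere has this property. Indeed, with $\theta=m_a(v)v$, the left-hand side is at least $m_a(v)(|y|-v\cdot y)$.

\begin{theorem}\label{th:main}
Let $q\ge1$ and assume \eqref{eq:H}.
\begin{enumerate}
\item If $d=2$, then $m(v)>m_a(v)$ for every $v\ne0$.
\item If $d=3$, then $m(v)>m_a(v)$ for every direction of curvature $v$.
\item In both dimensions, $\xi<\xi_a$.
\end{enumerate}
\end{theorem}

The third statement follows from the first two. If $\xi=\xi_a$, then a minimizer $v$ of $m$ on the unit sphere also minimizes $m_a$. It is therefore a direction of curvature with $m(v)=m_a(v)$, which is impossible. By Remark~\ref{rem:H}, for the Ising model the only assumption is $\xi_a<\infty$.

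For the planar Ising model in $\Lambda_n$, let $\mathsf Z_n^+$ be the partition function with plus boundary condition. Let $\mathsf Z_n^v$ be the one whose boundary spins have opposite signs on the two sides of the line $\R v$, and let $l_n$ be the length of $\R v\cap[-n,n]^2$. The quenched and annealed surface tensions are
\[
\tau(v):=-\lim_n\frac1{l_n}\bbE\log\frac{\mathsf Z_n^v}{\mathsf Z_n^+},\qquad
\tau_a(v):=-\lim_n\frac1{l_n}\log\bbE\,\frac{\mathsf Z_n^v}{\mathsf Z_n^+}.
\]

\begin{corollary}
In the planar random-bond Ising model, $\tau_a(v)>0$ implies $\tau(v)>\tau_a(v)$.
\end{corollary}

\begin{proof}
By Kramers--Wannier duality, $\mathsf Z_n^v/\mathsf Z_n^+$ is the correlation between the two ends of the interface in the dual model with free boundary condition. It is at most the infinite-volume correlation. By (F1), it is at least the product of the correlations along consecutive pieces of the segment, each computed in a large fixed box. The $O(1)$ pieces near the boundary cost a bounded factor. Hence $\tau(v)$ and $\tau_a(v)$ are the dual masses at $v/|v|$.

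A nonzero seminorm with the symmetries of the lattice is a norm. So Remark~\ref{rem:H} and Theorem~\ref{th:main} apply to the dual model.
\end{proof}

\begin{remark}
We expect every direction to be a direction of curvature, but do not prove it. We also give no estimate of the gap, and we do not treat diluted couplings or $d\ge4$.
\end{remark}

\section{Relevance of disorder: proof of Theorem~\ref{th:main}}\label{sec:proof}

Write $\|y\|:=m_a(y)$. Suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
m(v)=m_a(v)=1 .
\end{equation}
Choose $\theta$ with $\theta\cdot v=1$ and $\theta\cdot y\le\|y\|$ for all $y$. If $d=3$, choose it so that \eqref{eq:curv} holds. We call $\theta\cdot y$ the \emph{height} of $y$ and put $y_\perp:=y-(\theta\cdot y)v$.

There are two large parameters: the length $n$ of the connection and a coarse-graining scale $\ell$. The symbol $o(\cdot)$ refers to $n\to\infty$ with $\ell$ fixed. The constants $c,C$ may change from line to line and depend on neither $n$ nor $\ell$.

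\subsection{Preliminaries: erasing a few couplings}

Represent the weights as $p_e=p(U_e)$, where the $U_e$ are IID uniform on $[0,1]$ and $p$ is nondecreasing. Let $A:=\{0\lra\lfloor nv\rfloor\}$. By \eqref{eq:contra} and monotone convergence, we can fix a finite box $V=V_n$ such that $\phi:=\phi^0_V$ satisfies
\[
\bbE\log\phi(A)\ge-n-o(n).
\]

Independently for each edge, let $\eta_e:=*$ with probability $\eps$, in which case $e$ is \emph{erased}, and let $\eta_e:=U_e$ otherwise. From now on $\bbP$ is the joint law of $(U,\eta)$. Define
\[
Z(\eta):=\bbE[\phi(A)\mid\eta],\qquad R_e:=Z/Z^e,
\]
where $Z^e$ is the value of $Z$ when $\eta_e$ is replaced by $*$. By (F3), $Z\ge e^{-Cn}$ and $C^{-1}\le R_e\le C$.

\begin{lemma}\label{th:erase}
One can choose $\eps=\eps_n\to0$ so that
\[
\bbE|\log Z+n|=o(n)\qquad\text{and}\qquad\sum_e\bbE(R_e-1)^2=o(n).
\]
\end{lemma}

\begin{proof}
The function $f(\eps):=\bbE\log Z$ is a polynomial. Since $\bbE R_e=1$ and $R_e=1$ on erased edges,
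\[
f'(\eps)=\frac1{1-\eps}\sum_e\bbE[R_e-1-\log R_e]\ge c\sum_e\bbE(R_e-1)^2.
\]
We have $f(0)\ge-n-o(n)$, and \eqref{eq:fekete} gives $f(1)=\log\bbE Z\le-n+C$. Thus $f(1)-f(0)\le\gamma_nn$ for some positive $\gamma_n\to0$. Choose $\eps_n\le\sqrt{\gamma_n}$ with $f'(\eps_n)\le\sqrt{\gamma_n}\,n$. This proves the second claim.

For the first, $\bbE Z\le e^{-n+C}$ gives $\bbE(\log Z+n)_+\le C$, while $\bbE\log Z\ge f(0)$.
\end{proof}

We keep this $\eps_n$ and define a law for $(U,\eta,\omega)$ by
\[
Q(dU,d\eta,d\omega):=\bbP(dU,d\eta)\,\frac{\ind_A(\omega)\,\phi(d\omega)}{Z(\eta)} .
\]
The marginal of $\eta$ is the same under $Q$ and $\bbP$. Let $\cK$ be the cluster of the origin. Lemma~\ref{th:blocks}(i) gives $Q(|\cK|\ge N)\le Ce^{Cn-cN}$. Consequently, for some constant $C_0$,
\begin{equation}\label{eq:UI}
Q(|\cK|>C_0n)=o(1),\qquad E_Q[\,|\cK|\,;\cB_n]=o(n)\ \text{ whenever }Q(\cB_n)=o(1).
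\end{equation}

\subsection{Coarse graining}

Identify $\theta^\perp$ with $\R^{d-1}$. For $z=(j,i)\in\Z\times\Z^{d-1}$, the \emph{cell} $z$ consists of the sites $y$ with
\[
\theta\cdot y\in[j\ell,(j+1)\ell),\qquad y_\perp\in\ell i+[0,\ell)^{d-1}.
\]
We write $j(z):=j$ and $z_\perp:=i$. The cells with a given $j$ form \emph{slab} $j$. An edge belongs to the cell of its lexicographically smaller endpoint. Distances between cells are $\ell^\infty$ distances between their labels.

Let $\Gamma$ be the set of cells met by $\cK$, and $\Gamma_j$ its part in slab $j$. Then $|\Gamma|\ge n/(2\ell)$ for large $n$. Put
\begin{equation}\label{eq:scales}
L:=\lfloor e^{\sqrt\ell}\rfloor,\qquad\lambda:=\frac{\log\ell}{\ell},
\end{equation}
so that $\lambda\log L\to0$ as $\ell\to\infty$. The following proposition is proved in Section~\ref{sec:shape}.

\begin{proposition}\label{th:shape}
There is an integer constant $M\ge1$ such that the following holds for large $\ell$, and then large $n$. For each integer $s\in[\ell,L]$ one can declare, as a function of $\omega$, some pairs $(j,j+s)$ to be \emph{regular}, in such a way that:
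\begin{itemize}
\item[(a)] If $(j,j+s)$ is regular, then $1\le|\Gamma_j|,|\Gamma_{j+s}|\le M$ and
\[
a_j:=\max\{|b'_\perp-b_\perp|_\infty:b\in\Gamma_j,\ b'\in\Gamma_{j+s}\}\le Ms.
\]
\item[(b)] The $Q$-expected number of $z\in\Gamma$ for which $(j(z),j(z)+s)$ or $(j(z)-s,j(z))$ is not regular is at most $C\lambda n/\ell$.
\item[(c)] If $d=3$, then
\[
E_Q\sum_{j:\,(j,j+s)\ \mathrm{regular}}a_j^2\le C\,\frac n\ell\,\frac{s\log s}\ell .
\]
\end{itemize}
\end{proposition}

\subsection{The change of measure}

We look at the system from a cell $z\in\Gamma$, called the \emph{root}. Define a law $\bP$ for $(U,\eta,\omega,z)$ by
\[
\bE[F]:=\frac1{E_Q|\Gamma|}\,E_Q\sum_{z\in\Gamma}F(U,\eta,\omega,z).
\]
The event $A_z:=A\cap\{z\in\Gamma\}$ is increasing in $\omega$. Given $z$, the law of $(U,\eta)$ has density $\phi(A_z)/(Z(\eta)\,Q(z\in\Gamma))$ with respect to $\bbP$. Given $(U,\eta,z)$, the law of $\omega$ is $\phi(\cdot\mid A_z)$.

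By (F1) we can enlarge $\bP$ by a configuration $\omega^\circ\le\omega$ whose law given $(U,\eta,z)$ is $\phi$. Let
\[
\cD:=\{f:\omega_f=1,\ \omega^\circ_f=0\}
\]
be the set of edges opened by the conditioning.

For $2\le t\le L$, let the \emph{cone} $W^\pm(z,t)$ be the set of edges of the cells
\[
z+(\pm k,i),\qquad 2\le k\le t,\quad|i|_\infty\le2M k .
\]
Let $e^{\psi^\pm_{z,t}(\eta)}$ be the density, with respect to $\bbP$, of the restriction of $\eta$ to $W^\pm(z,t)$ under $\bP(\cdot\mid z)$. For cells with $Q(z\in\Gamma)=0$ we set $\psi^\pm_{z,t}:=0$. The quantities we iterate are the relative entropies
\[
H^\pm(t):=\bE\big[\psi^\pm_{z,t}\big].
\]
They are nonnegative and nondecreasing in $t$.

The first lemma bounds them from above. It reflects the fact that $\cK$ is a connected set in a typical environment.

\begin{lemma}\label{th:typical}
The following holds for large $\ell$, and then large $n$.
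\begin{itemize}
\item[(i)] For each cell $b$, let $\cB_b$ be an event that depends on $\eta$ within $3ML$ cells of $b$ and has $\bbP(\cB_b)\le L^{-100}$. Then $\bP(\eta\in\cB_z)\le L^{-20}$.
\item[(ii)] With $\bar\psi^\pm_{z,t}:=\min\{(\psi^\pm_{z,t})_+,100\log L\}$, we have
\[
H^\pm(t)\le\bE[\bar\psi^\pm_{z,t}]+1\le100\log L+1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The set $\Gamma$ is $*$-connected and contains the cell of the origin. By Lemma~\ref{th:animals}, with $Q$-probability $1-o(1)$ the fraction of $b\in\Gamma$ for which $\cB_b$ occurs is at most $CL^{d-100/d}$. Since $d\le3$, (i) follows from this and \eqref{eq:UI}.

By (F3), $|\psi^\pm_{b,t}|\le C(\ell L)^d\le L^7$. By Markov's inequality,
\[
\bbP(\psi^\pm_{b,t}>100\log L)\le L^{-100}.
\]
So (ii) follows from (i).
\end{proof}

The second lemma bounds the entropy from below by a sum of squares. It is the counterpart of the two-point estimate of \cite{GLT}. Let $\cF_t$ be generated by $z$ and by the restriction of $\eta$ to $W^+(z,t)$.

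\begin{lemma}\label{th:drift}
For $2\le t\le L-3$,
\[
H^+(t+3)-H^+(t)\ge c\,\bE\Bigg[\sum_{f\in W^+(z,t+3)\setminus W^+(z,t)}\bP(f\in\cD\mid\cF_t)^2\Bigg]-o(1).
\]
The same holds for the backward cones.
\end{lemma}

\begin{proof}
Let $\chi_f:=(U_f-\frac12)\ind_{\{\eta_f\ne*\}}$, which is a function of $\eta_f$ and is centered under $\bbP$. We use the chain rule, the superadditivity of relative entropy with respect to a product measure, and Pinsker's inequality. They give
\begin{equation}\label{eq:pinsker}
H^+(t+3)-H^+(t)\ge2\,\bE\sum_f\bE[\chi_f\mid\cF_t]^2,
\end{equation}
with $f$ ranging as in the statement. Edges $f$ outside $V$ never belong to $\cD$, so we only consider edges of $V$.

Fix the value of $z$ and the edge $f$. We have
\[
\phi(A_z)=\phi(A_z\mid\omega_f=0)+d_f\,\phi(\omega_f=1),
\]
where $d_f:=\phi(A_z\mid\omega_f=1)-\phi(A_z\mid\omega_f=0)\ge0$. Neither conditional probability depends on $U_f$. Moreover
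\[
\phi(\omega_f=1)=\frac{p_f}{p_f+(1-p_f)\kappa}
\]
for some $\kappa\in[1,q]$ that does not depend on $U_f$. The derivative of this expression in $p_f$ is at least $1/q$, and $p(\cdot)$ is nondecreasing and not a.e.\ constant. Therefore
\begin{equation}\label{eq:cov}
\int_0^1\Big(U_f-\frac12\Big)\phi(A_z)\,dU_f\ge c\,d_f .
\end{equation}
Also, for every value of $U_f$,
\begin{equation}\label{eq:infl}
d_f\ge\operatorname{Cov}_\phi(\omega_f,\ind_{A_z})=\phi(A_z)\,\bP(f\in\cD\mid U,\eta,z).
\end{equation}

Let $Y\ge0$ be a bounded function of the restriction of $\eta$ to $W^+(z,t)$. Since $1/Z=1/Z^f+(1-R_f)/Z$,
\[
Q(z\in\Gamma)\,\bE[Y\chi_f\mid z]
=\bbE\Big[\frac Y{Z^f}\,\chi_f\,\phi(A_z)\Big]+Q(z\in\Gamma)\,\bE[Y\chi_f(1-R_f)\mid z].
\]
The factor $Y/Z^f$ does not depend on $(U_f,\eta_f)$. By \eqref{eq:cov}, \eqref{eq:infl} and $R_f\ge C^{-1}$, the first term on the right is at least
\[
c\,Q(z\in\Gamma)\,\bE[Y\ind_{\{f\in\cD\}}\mid z].
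\]
As $Y$ is arbitrary,
\[
\bE[\chi_f\mid\cF_t]\ge c\,\bP(f\in\cD\mid\cF_t)-\bE[\,|1-R_f|\mid\cF_t].
\]
It follows that
\[
\bE[\chi_f\mid\cF_t]^2\ge c\,\bP(f\in\cD\mid\cF_t)^2-C\,\bE[\,|1-R_f|\mid\cF_t].
\]

It remains to sum the errors. Cauchy--Schwarz and Lemma~\ref{th:erase} give, with $C_\ell$ depending on $\ell$,
\begin{align*}
\bE\sum_{f\in W^+(z,L)}|1-R_f|
&\le\frac{C_\ell}{E_Q|\Gamma|}\Big(\bbE\sum_bQ(b\in\Gamma\mid\eta)^2\Big)^{1/2}\Big(\bbE\sum_f(1-R_f)^2\Big)^{1/2}\\
&\le C_\ell\Big(\frac{o(n)}{E_Q|\Gamma|}\Big)^{1/2}=o(1).
\end{align*}
Together with \eqref{eq:pinsker} this proves the lemma.
\end{proof}

\subsection{The iteration}

Put $\Delta^\pm(T):=H^\pm(16T)-H^\pm(T)$. The next estimate says that the entropy behind a point makes the entropy ahead of it grow, and conversely.

\begin{proposition}\label{th:rec}
For large $\ell$, and then large $n$, every integer $T\in[\ell,L/16]$ satisfies
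\begin{equation}\label{eq:rec}
\Delta^\pm(T)\,e^{2\Delta^\pm(T)}\ge\frac c{\log T}\,\exp\big(H^\mp(T)/M\big).
\end{equation}
\end{proposition}

We first show that this finishes the proof of Theorem~\ref{th:main}. Let
\[
k_0:=\lceil\log_{16}\ell\rceil,\qquad k_1:=\lfloor\log_{16}L\rfloor .
\]
Then $k_0\to\infty$ and $k_1/k_0\to\infty$ as $\ell\to\infty$. Put
\[
h_k:=\min\{H^+(16^k),H^-(16^k)\},\qquad\delta_k:=h_{k+1}-h_k .
\]
Since $\delta_k\ge\min_\pm\Delta^\pm(16^k)$, inequality \eqref{eq:rec} yields
\begin{equation}\label{eq:rec2}
\delta_ke^{2\delta_k}\ge\frac ck\,e^{h_k/M},\qquad k_0\le k<k_1.
\end{equation}
Let $y_k:=e^{-h_k/M}\in(0,1]$. By \eqref{eq:rec2}, $\delta_k\ge c\min\{1,1/(ky_k)\}$, and hence
\[
y_k-y_{k+1}\ge c\min\{y_k,1/k\}.
\]

The sum of $1/k$ over $k_0\le k<k_1/2$ tends to infinity with $\ell$. So $y_k\le1/k$ for some $k\le k_1/2$. From that index on, induction gives $y_{k+1}\le(1-c)y_k\le1/(k+1)$. Thus $h_k\ge ck_1$ for $k\ge3k_1/4$.

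For these $k$, \eqref{eq:rec2} implies $e^{3\delta_k}\ge e^{h_k/(2M)}$, that is,
\[
h_{k+1}\ge\Big(1+\frac1{6M}\Big)h_k .
\]
Therefore $h_{k_1}\ge e^{ck_1}$. But Lemma~\ref{th:typical}(ii) gives $h_{k_1}\le Ck_1$. For large $\ell$ this is a contradiction, so \eqref{eq:contra} is false. \qed

\subsection{Proof of Proposition~\ref{th:rec}}

We treat the upper signs. The other case follows by reversing the order of the slabs. Fix an integer $t\in[4T,8T]$ and put $s:=t+2$.

\smallskip
\emph{Step 1: a second point of the cluster.}
Let $\cG_0$ be the event that $(j(z),j(z)+s)$ is regular. On $\cG_0$, choose $z'$ uniformly in $\Gamma_{j(z)+s}$. Let $\cG_0^-$ be the event that $(j(z)-s,j(z))$ is regular. For any $F\ge0$,
\[
\bE[F(z',\eta);\cG_0]=\frac1{E_Q|\Gamma|}\,E_Q\sum_{j:\,(j,j+s)\ \mathrm{regular}}\frac{|\Gamma_j|}{|\Gamma_{j+s}|}\sum_{b\in\Gamma_{j+s}}F(b,\eta).
\]
The same expression without the ratio equals $\bE[F(z,\eta);\cG_0^-]$. So Proposition~\ref{th:shape}(a) gives
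\begin{equation}\label{eq:transport}
M^{-1}\,\bE[F(z,\eta);\cG_0^-]\le\bE[F(z',\eta);\cG_0]\le M\,\bE[F(z,\eta)].
\end{equation}
By part (b), each of $\cG_0$ and $\cG_0^-$ has probability at least $1-C\lambda$.

The possible values of $z'$ are the cells $b=z+(s,i)$ with $|i|_\infty\le Ms$. Let $\cN(b)$ be the set of edges of the $3^d$ cells within distance one of $b$. For each such $b$,
\begin{equation}\label{eq:cones}
\cN(b)\subset W^+(z,t+3)\setminus W^+(z,t),\qquad W^-(b,T)\subset W^+(z,t)\setminus W^+(z,T).
\end{equation}
The first inclusion holds because $Ms+1\le2M(t+1)$. For the second, note that a cell of $W^-(b,T)$ lies between $s-T>T$ and $t$ slabs above $z$. Its transverse distance from $z$ is at most $Ms+2MT\le2M(s-T)$.

\smallskip
\emph{Step 2: many edges near $z'$ are opened by the conditioning.}
Take $\ell':=\lfloor c_0\ell\rfloor$, with $c_0$ so small that the edges of $\Lambda_{\ell'}(y)$ lie in $\cN(b)$ whenever $y$ is in the cell $b$. Let $O_y$ be the increasing event that some path from $y$ to $\partial\Lambda_{\ell'}(y)$ has fewer than $c\ell'$ closed edges, with $c$ from Lemma~\ref{th:blocks}(ii). Let $\cG_1$ be the event that $\omega^\circ\notin O_y$ for all sites $y$ within $ML$ cells of $z$.

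Let $\cB_z$ be the event that some edge within $3ML$ cells of $z$ is erased, or that
\[
\sum_y\phi^1_{\Lambda_{\ell'}(y)}(O_y)>1/L,
\]
the sum being over the same sites $y$. This event is determined by $\eta$. By Lemma~\ref{th:blocks}(ii) and \eqref{eq:scales}, for each fixed cell it has $\bbP$-probability at most
\[
CL(\ell L)^de^{-c\ell}+o(1)\le L^{-100}.
\]
Hence (F2) and Lemma~\ref{th:typical}(i) give $\bP(\cG_1^c)\le2/L$.

Put $\cG:=\cG_0\cap\cG_1$, so that $\bP(\cG)\ge1/2$. The cell $z'$ contains a site $y\in\cK$, and $\omega$ has an open path from $y$ to $\partial\Lambda_{\ell'}(y)$. On $\cG$, at least $c\ell$ edges of this path are closed in $\omega^\circ$. Thus $|\cD\cap\cN(z')|\ge c\ell$ on $\cG$. With
\[
\pi_b:=\bP(\cG,\ z'=b\mid\cF_t)
\]
we obtain
\[
\sum_{f\in\cN(b)}\bP(f\in\cD\mid\cF_t)\ge c\,\ell\,\pi_b.
\]
Each $\cN(b)$ has at most $C\ell^d$ edges, and each edge lies in at most $3^d$ of these sets. Cauchy--Schwarz, \eqref{eq:cones} and Lemma~\ref{th:drift} therefore give
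\begin{equation}\label{eq:squares}
H^+(t+3)-H^+(t)\ge c\,\ell^{2-d}\,\bE\sum_b\pi_b^2-o(1).
\end{equation}

\smallskip
\emph{Step 3: predicting $z'$ from the environment behind it.}
Let $\rho$ be a positive probability on $\{i\in\Z^{d-1}:|i|_\infty\le Ms\}$, to be chosen below. For $b=z+(s,i)$ define
\[
g(b):=\rho(i)\exp\big(\psi^-_{b,T}+\psi^+_{z,T}-\psi^+_{z,t}\big).
\]
By \eqref{eq:cones}, $g(b)$ is $\cF_t$-measurable, and $\psi^-_{b,T}$ and $\psi^+_{z,T}$ depend on disjoint sets of edges. Hence
\[
\bE[g(b)\mid z]=\rho(i)\,\bbE\big[e^{\psi^-_{b,T}}e^{\psi^+_{z,T}}\big]=\rho(i).
\]
It follows that
\[
\bE[g(z')/\pi_{z'};\cG]\le\bE\sum_bg(b)=1.
\]
We apply Jensen's inequality twice, and use $\bP(\cG)\ge1/2$:
\begin{equation}\label{eq:jensen}
\bE\sum_b\pi_b^2=\bE[\pi_{z'};\cG]\ge\frac12\exp\bE[\log\pi_{z'}\mid\cG]\ge\frac14\exp\bE[\log g(z')\mid\cG].
\end{equation}

We now bound the three parts of $\log g(z')$.

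If $d=2$, take $\rho$ uniform. If $d=3$, take $\rho(i)$ proportional to $e^{-|i|^2/\sigma^2}$ with $\sigma^2:=(T\log T)/\ell\ge1$. In the latter case, Proposition~\ref{th:shape}(a) and (c) give $\bE[|z'_\perp-z_\perp|^2\mid\cG]\le C\sigma^2$. In both cases,
\begin{equation}\label{eq:one}
\bE[\log\rho(z'_\perp-z_\perp)\mid\cG]\ge-\log\big(C\ell^{2-d}\,T\log T\big).
\end{equation}

Next, $\bE[\exp(\psi^+_{z,T}-\psi^+_{z,t})]=1$, so the negative part of $\psi^+_{z,t}-\psi^+_{z,T}$ has mean at most one. Thus
\begin{equation}\label{eq:two}
\bE[\psi^+_{z,t}-\psi^+_{z,T}\mid\cG]\le2\,\bE[(\psi^+_{z,t}-\psi^+_{z,T})_+]\le2\Delta^+(T)+2 .
\end{equation}

In the same way, the negative part of $\psi^-_{z,T}$ has mean at most one. By \eqref{eq:transport}, the negative part of $\psi^-_{z',T}$ then has mean at most $2M$ given $\cG$. For the positive part we use the lower bound in \eqref{eq:transport} and Lemma~\ref{th:typical}(ii):
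\[
\bE[\bar\psi^-_{z',T};\cG]\ge\frac1M\,\bE[\bar\psi^-_{z,T}]-C\Big(\lambda+\frac1L\Big)\log L\ge\frac{H^-(T)}M-2 .
\]
Therefore
\begin{equation}\label{eq:three}
\bE[\psi^-_{z',T}\mid\cG]\ge H^-(T)/M-C .
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
Insert \eqref{eq:jensen}--\eqref{eq:three} in \eqref{eq:squares}. The powers of $\ell$ cancel, and we get
\[
H^+(t+3)-H^+(t)\ge\frac c{T\log T}\exp\Big(\frac{H^-(T)}M-2\Delta^+(T)\Big)-o(1).
\]
By Lemma~\ref{th:typical}(ii), the main term is bounded below by a positive number depending only on $\ell$. So it absorbs the error when $n$ is large. Summing over $t=4T,4T+3,\dots$ up to $8T$ gives \eqref{eq:rec}. \qed

\section{The shape of the conditioned cluster}\label{sec:shape}

Here we prove Proposition~\ref{th:shape}. The idea is that, under \eqref{eq:contra}, the straight connection uses up the whole exponential cost, so the cluster can afford few detours.

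We write $B(x,r):=\{y\in\Z^d:\|y-x\|\le r\}$, and $u$ for the largest norm of a nearest-neighbor step. For a scale $r$, let $w:=\lceil K_0\log r\rceil$, where the constant $K_0$ is fixed in the next proof.

\subsection{The cost of separated connections}

\begin{lemma}\label{th:cost}
For every $K$ there is $K'$ such that the following holds for each large $r$. Let $\mathcal S_n$ be a deterministic collection of at most $\exp(Kn\log r/r)$ families $(D_k,x_k,y_k)_{k\in I}$. Assume that in each family:
\begin{itemize}
\item $|I|\le3n/r$ and $x_k,y_k\in D_k\subset B(x_k,3r)$;
\item the sets $D_k$ are at mutual $\ell^\infty$ distance greater than $7w$.
\end{itemize}
Call a family \emph{realized} if, for every $k$, $x_k\in\cK$ and $x_k\lra y_k$ inside $D_k$. Then, with $Q$-probability $1-o(1)$, every realized family satisfies
\[
\sum_{k\in I}\|y_k-x_k\|\le n\Big(1+K'\frac{\log r}r\Big).
\]
\end{lemma}

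\begin{proof}
Call a site $x$ \emph{bad} if $B(x,5r)$ contains an erased edge, or if $B(x,4r)$ contains a site $y$ with
\[
\phi^1_{\Lambda_w(y)}(y\lra\partial\Lambda_w(y))>r^{-d-1}.
\]
This is determined by $\eta$. By \eqref{eq:H} and Markov's inequality, we can fix $K_0$ so that $\bbP(x\text{ is bad})\le r^{-100}$ for large $r$ and then large $n$. Lemma~\ref{th:erase}, Lemma~\ref{th:animals} and \eqref{eq:UI} show that, with $Q$-probability $1-o(1)$,
\begin{equation}\label{eq:typ}
Z\ge e^{-n-n/r}\quad\text{and}\quad\cK\text{ contains at most }n/r^3\text{ bad sites}.
\end{equation}

Fix a family. Let $F_k:=\{x_k\lra y_k\text{ inside }D_k\}$, and let $D_k^+$ be the $3w$-neighborhood of $D_k$ in the $\ell^\infty$ distance. These neighborhoods are disjoint. We claim that, if $x_k$ is not bad,
\begin{equation}\label{eq:mix}
\phi^1_{D_k^+}(F_k)\le2\,\phi^0_{D_k^+}(F_k).
\end{equation}

Let $N_k$ be the event that $D_k$ is not connected to $\partial D_k^+$. On its complement, some site $y$ at distance $\lceil3w/2\rceil$ from $D_k$ is connected to $\partial\Lambda_w(y)$. The box $\Lambda_w(y)$ lies in $D_k^+\setminus D_k$. So (F2) gives
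\[
\phi^1_{D_k^+}(N_k^c\mid F_k)\le Cr^d\,r^{-d-1}\le1/2.
\]
On $N_k$, given the cluster of $\partial D_k^+$, the rest of the configuration has a free law on a smaller graph. Hence $\phi^1_{D_k^+}(F_k\cap N_k)\le\phi^0_{D_k^+}(F_k)$, and \eqref{eq:mix} follows.

Let $I'\subset I$. By (F2) and \eqref{eq:mix}, if no $x_k$ with $k\in I'$ is bad, then
\[
\phi\Big(\bigcap_kF_k\Big)\le\prod_{k\in I'}2\,\phi^0_{D_k^+}(F_k).
\]
The factors are independent under $\bbP$, and by \eqref{eq:fekete} their means are at most $2e^{-\|y_k-x_k\|}$. We sum over the sets $I'$ with $|I\setminus I'|\le n/r^3$. The $Q$-probability that \eqref{eq:typ} holds and the family is realized is then at most
\[
e^{n+n/r}\;4^{3n/r}\,\exp\Big(3r\cdot\frac n{r^3}-\sum_{k\in I}\|y_k-x_k\|\Big).
\]
A union bound over $\mathcal S_n$ concludes the proof, with $K'=K+1$.
\end{proof}

\subsection{Most slabs are thin}

We apply Lemma~\ref{th:cost} with $r=\ell$ to a skeleton in the style of \cite{CIV}. Let $r':=r+Cw$, with $C$ so large that $B(x,r)$ and the complement of $B(x,r')$ are at $\ell^\infty$ distance greater than $7w$.

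Start from $x_0:=0$ and put $V_k:=\bigcup_{i\le k}B(x_i,r')$. A site $x\in\cK\setminus V_k$ with a neighbor in $V_k$ is \emph{admissible} if it is connected, inside $B(x,r)\setminus V_k$, to a site $y$ with $\|y-x\|\ge r-u$. Let $x_{k+1}$ be the first admissible site in a fixed order of $\Z^d$. Stop at $x_N$, when there is no admissible site.

Consider an open path from $0$ to a site of $\cK\setminus V_N$. The site following its last visit to $V_N$ is not admissible, so the rest of the path stays within distance $r$ of that site. Hence
\begin{equation}\label{eq:cover}
\cK\subset\bigcup_{k\le N}B(x_k,3r).
\end{equation}
Link each $x_k$, $k\ge1$, to an earlier point within distance $r'+u$. This makes the skeleton a tree.

The sequence $(x_k)_{k\le k'}$ is determined by its set of points. Indeed, a later point that already has a neighbor in $V_k$ is already admissible at step $k$. So $x_{k+1}$ is the first of the remaining points with a neighbor in $V_k$. The set of points is connected in a graph of degree at most $Cr^d$. There are thus at most $(Cr^d)^{k'}$ possible sequences, up to a change of $C$.

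Take $D_0:=B(0,r)$ and $D_k:=B(x_k,r)\setminus V_{k-1}$, with endpoints $y_k$ satisfying $\|y_k-x_k\|\ge r-u$. Keep at most the first $\lceil2n/r\rceil$ points. Lemma~\ref{th:cost} applies, and it shows that with $Q$-probability $1-o(1)$,
\[
Nr\le(1+C\lambda)n.
\]
We work on this event.

The \emph{trunk} is the path in the tree from $0$ to a point within distance $3r$ of $\lfloor nv\rfloor$. Each of its steps changes the height by at most $r'+u=(1+O(\lambda))r$, and its total height gain is at least $n-4r$. Call a step \emph{slow} if it gains less than $r/2$. Comparing the total gain with $N(r'+u)$, we see that there are at most $C\lambda n/r$ slow steps, and at most $C\lambda n/r$ points off the trunk.

A trunk point is \emph{calm} if every stretch of the trunk that begins or ends at it has a fraction at most $1/10$ of slow steps. By the maximal inequality, the number of trunk points that are not calm is at most $20$ times the number of slow steps. Since $r'+u\le2r$, a stretch of $k$ steps that begins or ends at a calm point gains height at least $kr/4$. Call a skeleton point a \emph{defect} if it is not a calm trunk point. There are at most $C\lambda n/\ell$ defects.

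Say that a skeleton point is \emph{near} slab $j$ if its height is within $3\ell$ of the heights of that slab. If a calm point is near slab $j$, then all trunk points near slab $j$ are within $28$ steps of it. With \eqref{eq:cover} this has two consequences:
\begin{itemize}
\item $|\Gamma_j|\le C(1+\#\{\text{defects near slab }j\})$;
\item if no defect is near slab $j$, the part of $\cK$ in that slab has diameter at most $C_1\ell$, for a constant $C_1$.
\end{itemize}

Call slab $j$ \emph{thin} if $0<j<n/\ell-2$ and the part of $\cK$ in it has diameter at most $C_1\ell$. All slabs in this range meet $\cK$. Calm points have heights in $[0,n+4\ell]$, and each defect is near a bounded number of slabs. We conclude that, with $Q$-probability $1-o(1)$,
\begin{equation}\label{eq:thin}
\#\{z\in\Gamma:\text{ slab }j(z)\text{ is not thin}\}\le C\lambda n/\ell .
\end{equation}

\subsection{Transverse displacements}

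Now fix $s\in[\ell,L]$ and take $r:=s\ell$. Let $w':=Cw$, with $C$ so large that a height difference of $2w'-u$ forces an $\ell^\infty$ distance greater than $7w$. By \eqref{eq:scales}, $w'\le C\sqrt\ell$, so $w'+u<\ell/2$ for large $\ell$.

Choose, by a fixed rule, an open self-avoiding path $\gamma$ from $0$ to $\lfloor nv\rfloor$. Put $l_j:=(j+\frac12)\ell$. For $0<j<j+s<n/\ell-2$, define two sites of $\gamma$:
\begin{itemize}
\item $x_j$ is the site following the last visit of $\gamma$ to heights below $l_j+w'$;
\item $y_j$ is the first later site with $\theta\cdot y_j\ge l_{j+s}-w'$ or $\|y_j-x_j\|\ge2r$.
\end{itemize}
The piece of $\gamma$ between them lies in
\[
D_j:=B(x_j,3r)\cap\{y:\ l_j+w'\le\theta\cdot y\le l_{j+s}-w'+u\}.
\]
Call the piece \emph{long} if $\|y_j-x_j\|\ge2r$, and put
\[
e_j:=\|y_j-x_j\|-(r-2w'-u).
\]
A long piece has $e_j\ge r$. For any other piece, $x_j$ is in slab $j$, $y_j$ is in slab $j+s$, and
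\begin{equation}\label{eq:excess}
e_j\ge\|y_j-x_j\|-\theta\cdot(y_j-x_j)\ge0 .
\end{equation}

Restrict $j$ to one residue class modulo $s$. The number $N$ of pieces then lies between $n/r-C$ and $n/r$, and the sets $D_j$ are separated as in Lemma~\ref{th:cost}. The sites $x_j$ appear in order along $\gamma$. On the event $|\cK|\le C_0n$, the $\ell^1$ lengths of their increments, starting from $0$, add up to at most $C_0n$. The number of such sequences is at most
\[
e^{C_0n/r}\Big(\sum_{x\in\Z^d}e^{-|x|_1/r}\Big)^N\le\exp(Cn\log r/r),
\]
and each $y_j$ has at most $Cr^d$ possible values. Lemma~\ref{th:cost} therefore gives $\sum e_j\le Cn\log r/r$ for this class. Adding up the $s$ classes, we get, with $Q$-probability $1-o(1)$,
\begin{equation}\label{eq:sumexcess}
\sum_je_j\le C\,\frac n\ell\,\log r .
\end{equation}

Declare $(j,j+s)$ regular if both slabs are thin and the piece starting at $x_j$ is not long. For such a pair, $|\Gamma_j|$ and $|\Gamma_{j+s}|$ are bounded by a constant, and
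\begin{equation}\label{eq:aj}
a_j\le C+C\,|(y_j-x_j)_\perp|/\ell\le Cs .
\end{equation}
This is part (a) of Proposition~\ref{th:shape}.

By \eqref{eq:sumexcess} there are at most $C(n/\ell)\log r/r\le C\lambda n/\ell$ long pieces. By \eqref{eq:thin}, at most $C\lambda n/\ell$ slabs in the range $0<j<n/\ell-2$ are not thin. Each thin slab contains a bounded number of cells of $\Gamma$, and at most $2s$ slabs are within distance $s$ of the ends of the range. With \eqref{eq:thin}, this gives the bound of part (b) with $Q$-probability $1-o(1)$. It holds in expectation by \eqref{eq:UI}.

Finally, let $d=3$. For a regular pair, \eqref{eq:curv} and \eqref{eq:excess} give
\[
|(y_j-x_j)_\perp|^2\le Cre_j .
\]
Hence, by \eqref{eq:aj} and \eqref{eq:sumexcess},
\[
\sum_{j:\,(j,j+s)\ \mathrm{regular}}a_j^2\le C\,\frac n\ell\Big(1+\frac{r\log r}{\ell^2}\Big)\le C\,\frac n\ell\,\frac{s\log s}\ell
\]
with $Q$-probability $1-o(1)$. The left-hand side never exceeds $M^2s^2n/\ell$, so the exceptional event contributes $o(n)$ to its mean. This is part (c). \qed

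\appendix
\section{Two standard estimates}

A subset of $\Z^d$ is $*$-connected if it is connected when sites at $\ell^\infty$ distance one are declared adjacent. There are at most $C^k$ such sets of size $k$ containing a given site.

\subsection{Consequences of exponential decay}

\begin{lemma}\label{th:blocks}
Under \eqref{eq:H} there are $c,C>0$ such that:
\begin{itemize}
\item[(i)] $\bbE\,\phi^0_V(|\cK|\ge N)\le Ce^{-cN}$ for all finite $V$ and all $N$;
\item[(ii)] for all $r$,
\[
\bbE\,\phi^1_{\Lambda_r}(\text{some path from $0$ to $\partial\Lambda_r$ has fewer than $cr$ closed edges})\le Ce^{-cr}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Tile $\Z^d$ with cubes of side $r_0$. Call a cube \emph{crossed} if an open path joins it to a site at $\ell^\infty$ distance $r_0$ from it. Under the wired measure on the $2r_0$-neighborhood of the cube, the averaged probability of this event is at most $\delta_0:=Cr_0^de^{-cr_0}$.

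Among any $k$ cubes, at least $k/6^d$ have disjoint neighborhoods. By (F2) and independence of the weights, the averaged probability that all $k$ cubes are crossed is at most $\delta_0^{k/6^d}$. In case (ii) we only consider cubes that meet $\Lambda_{r/2}$, with $r$ large.

Fix $r_0$ large. Then, except with averaged probability $e^{-k}$, every $*$-connected set of $k$ cubes containing the cube of the origin has fewer than $k/2$ crossed cubes.

A large cluster with at least $N$ sites meets at least $N/r_0^d$ cubes, all of them crossed. This gives (i).

A path from $0$ to $\partial\Lambda_r$ meets at least $r/(2r_0)$ cubes before it leaves $\Lambda_{r/2}$. Each of these cubes that is not crossed has a closed edge of the path within distance $r_0$. Each edge is counted in this way for at most $4^d$ cubes. This gives (ii).
\end{proof}

\subsection{Rare sites in connected sets}

The next lemma is a simple form of the greedy lattice animal bound, see \cite{Martin}.

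\begin{lemma}\label{th:animals}
Let $R\ge1$ be an integer and let $\delta\in(0,1]$. Let $(\zeta_x)_{x\in\Z^d}$ take values in $\{0,1\}$, with $P(\zeta_x=1)\le\delta$. Assume that variables at mutual $\ell^\infty$ distances greater than $R$ are jointly independent.

Then, with probability tending to one as $N\to\infty$, every finite $*$-connected set $\mathcal A\ni0$ with $|\mathcal A|\ge N$ satisfies
\[
\sum_{x\in\mathcal A}\zeta_x\le CR^d\delta^{1/d}|\mathcal A| .
\]
The constant $C$ depends only on $d$, and the convergence is uniform over such fields.
\end{lemma}

\begin{proof}
Tile $\Z^d$ with cubes of side $b:=\lceil\delta^{-1/d}\rceil$. A $*$-connected set of size $k\ge b$ is traced by a walk of at most $2k$ steps. It is therefore covered by a $*$-connected family of at most $Ck/b$ cubes. There are at most $e^{Ck/b}$ such families containing the cube of the origin.

Fix one of them. Its union has at most $Ckb^{d-1}$ sites, which we split into $(R+1)^d$ residue classes. The sum $X$ of the $\zeta_x$ over one class satisfies
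\[
Ee^X\le\exp(2\delta\,Ckb^{d-1})\le e^{C'k/b}.
\]
Take $C''$ large. By Markov's inequality and a union bound, $X\le C''k/b$ for all families and all classes, except with probability $(R+1)^de^{-k/b}$. Summing over $k\ge N$ proves the lemma.
\end{proof}

\end{document}
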